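# Stable principal bundles with full holonomy in dimensions up to five, and extension from curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simple, simply connected algebraic group. We prove that every smooth projective variety of dimension two, three or four, over any algebraically closed field, carries strongly stable $G$-bundles with holonomy group $G$. In characteristic zero the same holds on every fivefold when $G\ne SL_2$, and in each higher dimension for all but finitely many $G$. In all these cases the restriction of the bundle to a given curve can be prescribed arbitrarily.

## 1. Introduction

Let $X$ be a smooth projective variety of dimension $n\ge2$ over an algebraically closed field $k$, polarized by $\Theta$. Balaji and Parameswaran [BP] attach to it a group scheme $\varpi(X)$, which plays the part of the fundamental group in the Narasimhan–Seshadri theorem. A first question about this group scheme is which simple groups $G$ are among its quotients. Equivalently, one asks for strongly stable principal $G$-bundles on $X$ with *full holonomy*, that is, with holonomy group $G$.

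Such bundles are constructed in [BP] on surfaces, over uncountable fields of characteristic greater than the Coxeter number. The construction of stable $G$-bundles in dimension at least three is left open there, and its connection with Hartshorne's conjecture is pointed out. Our first result is the following (see Section 7).

**Theorem 1.** *Let $G$ be simple and simply connected. Then $X$ carries strongly stable $G$-bundles with full holonomy in each of the following cases:*

- *(a) $n\le4$, with $k$ and $G$ arbitrary;*
- *(b) $n=5$, $\operatorname{char}k=0$ and $G\neq SL_2$;*
- *(c) $\operatorname{char}k=0$ and $G$ is classical of rank greater than $n$.*

For $X=\mathbb P^5$, the case excluded in (b) is the long-standing problem of finding a stable rank two bundle, which we do not solve. The theorem shows that it is the only case left in dimension five in characteristic zero.

Theorem 1 follows from a stronger statement.

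**Theorem 2.** *Let $G$ be a product of groups each satisfying (a), (b) or (c), and let $C\subset X$ be a reduced curve. Every principal $G$-bundle on $C$ is the restriction of a strongly stable $G$-bundle on $X$ with full holonomy.*

The curve need not be general, smooth or irreducible, and the bundle on it need not be semistable.

**Application.** Over $\mathbb C$, restriction to curves of high degree turns a stable bundle into a unitary representation [BK1]. Theorem 2 gives a converse.

**Corollary 3.** *Let $k=\mathbb C$, let $G$ be as in Theorem 2, and let $K$ be a maximal compact subgroup. For every smooth curve $C\subset X$ and every homomorphism $\pi_1(C)\to K$, the associated flat $G$-bundle extends to a stable bundle on $X$ whose Einstein–Hermitian connection has holonomy dense in $K$.*

We now describe the method. The argument of [BP] lifts general bundles from a curve to a surface by the vanishing of an obstruction space. We work instead with very free rational curves in the *total space* of a principal bundle. One such curve forces full holonomy. Combs built from such curves show that a suitable fixed family of bundles induces every $G$-bundle on every curve.

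The main point is to construct this family. We start from the bundles of Horrocks–Mumford [HM] and Horrocks [Ho]. We regard them as bundles for a subgroup $SL_r$ at one end of the Dynkin diagram and extend them by a unipotent group. Transport along rational curves then generates all of $G$. The group $G_2$ in dimension five needs a separate deformation argument.

For earlier existence results, see [BPS] for general curves and [Ba], [BP] for surfaces. The closest predecessor of Theorem 2 is Mathur's theorem [Ma]: a vector bundle on a curve extends to a stable bundle on $X$ if its determinant extends and its rank is at least $\dim X$. The smoothing of trees and combs is due to Kollár, Miyaoka and Mori (see [Ko, II.7]). Transport around polygons of curves is used to compute holonomy in [BK2], and complete rational curves in non-complete homogeneous spaces are studied in [BBK].

**Outline.** Section 2 introduces ample models and proves that they extend bundles from curves to projective space. Section 3 obtains full holonomy and passes to arbitrary $X$. Section 4 gives a criterion for ampleness, which Section 5 applies to bundles of low rank. Section 6 enlarges the structure group, and Section 7 completes the proofs. We end with some remarks.

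## 2. Extension of principal bundles from curves

Unless stated otherwise, $G$ is simple and simply connected, with maximal torus $T$ and Lie algebra $\mathfrak g$. A line bundle $M$ and a cocharacter $\tau$ of a torus give a torus bundle $M^\tau$. On $\mathbb P^1$ we put $\mathcal O(\tau)=\mathcal O(1)^\tau$. We identify a $T$-bundle with the $G$-bundle it induces. For a vector bundle on $\mathbb P^1$, the notation $\mathcal V\ge m$ means that all its summands have degree at least $m$.

### Models

Let $\mathbb G_m$ act on $\mathbb A^\circ=\mathbb A^{N+1}\setminus0$ with positive weights $w_0,\dots,w_N$, where $N\ge2$. Put $\mathbf P=[\mathbb A^\circ/\mathbb G_m]$, so that bundles on $\mathbf P$ are equivariant bundles on $\mathbb A^\circ$. Let $L$ be the line bundle for which the $i$-th coordinate is a section of $L^{w_i}$. A *rational curve* in $\mathbf P$ is a tuple of binary forms of degrees $ew_i$, with $e>0$ and no common zero.

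**Definition 2.1.** An *$N$-model* for $G$ consists of a torus $D=\mathbb G_m\times S$, a $D$-module $A$, and a $D$-equivariant $G$-bundle $Q$ on $Y=\mathbb A^\circ\times A$. Here $S$ acts trivially on $\mathbb A^\circ$.

A *realization* of a $G$-bundle $V$ on a scheme $Z$ consists of a $D$-bundle $\mathcal L$ on $Z$, a section $y$ of the twist $Y(\mathcal L)$, and an isomorphism $y^*Q\simeq V$.

A $G$-bundle on $\mathbf P$ is a model with $S=1$ and $A=0$. For any model, the Atiyah bundle $\mathcal T=T_Q/G$ fits into an equivariant sequence
$$0\to\operatorname{ad}Q\to\mathcal T\to T_Y\to0.\tag{2.1}$$

For fixed $V$ and $\mathcal L$, a realization is a section $\sigma$ of a smooth $Z$-scheme, namely the twist of $Q$ by $(V,\mathcal L)$. We may therefore use the deformation theory of sections [Ko, I.2, II.1].

**(D)** *Suppose $V$ and $\mathcal L$ are given on a flat projective family of curves over a smooth base $B$. The realizations on the fibres form a $B$-scheme. Near $\sigma$ it is cut out by $h^1(\sigma^*\mathcal T)$ equations in a smooth $B$-scheme of relative dimension $h^0(\sigma^*\mathcal T)$. If the value along a section $p$ of smooth points is prescribed, the same holds with $\sigma^*\mathcal T(-p)$.*

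An *admissible curve* is a realization of $\mathbb P^1\times G$ for which all weights of $D$ in $k^{N+1}\oplus A$ give line bundles of positive degree. It is in particular a map $\mathbb P^1\to[Q/D]$, and $G$ acts on such curves by translation. By (2.1), $\mathcal T$ is nef on every admissible curve.

An equivariant vector bundle $\mathcal V$ on $Y$ is *positive at* $y\in Y$ if it is ample on some admissible curve passing over $y$. After translation, this curve passes through any chosen point of $Q$ over $y$.

**Lemma 2.2.** *Let $R$ be a tree of projective lines and $p\in R$ a smooth point. Let $\sigma:R\to[Q/D]$ be admissible on at least one component, and admissible or constant on each of the others. For any equivariant vector bundle $\mathcal V$ there is an admissible curve $\sigma'$ through $\sigma(p)$ with $h^0(\sigma'^*\mathcal V^*)\le h^0(\sigma^*\mathcal V^*)$.*

*Proof.* Choose a smoothing of $(R,p)$ over a smooth curve. After an étale base change the $D$-bundle extends to it. Since $\mathcal T$ is nef on every component, $H^1(R,\sigma^*\mathcal T(-p))=0$. Apply (D) and semicontinuity. ∎

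**Lemma 2.3.** *Let $\sigma_0$ realize $V$ on $\mathbb P^1$, and suppose that $\mathcal V$ is positive at the images of infinitely many points of $\mathbb P^1$. Then for every $m$ there is a realization $\sigma$ of $V$ with $\sigma^*\mathcal V\ge m$.*

*Proof.* At $l$ such points $p_i$, attach admissible curves on which $\mathcal V$ is ample. The resulting comb is the central fibre of the family $\mathcal C\to\mathbb A^l$ obtained by blowing up $\mathbb P^1\times\mathbb A^l$ along the loci $\{p_i\}\times\{t_i=0\}$. Let $\Delta_i$ be the exceptional divisors. Pull $V$ back to $\mathcal C$. The $D$-bundle on the comb extends to $\mathcal C$, because $\mathcal O(1)$ and the $\mathcal O(\Delta_i)$ generate the Picard group of the comb.

On the comb, $h^1(\mathcal T)$ equals $h=h^1(\sigma_0^*\mathcal T)$. By (D), an irreducible component $M$ of the scheme of realizations through the comb has image of dimension at least $l-h$ in $\mathbb A^l$. So the set $I$ of indices with $t_i\not\equiv0$ on $M$ has at least $l-h$ elements. The other teeth persist over all of $M$, and we discard them.

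Consider $\mathcal V\otimes\mathcal O(\sum_{i\in I}\Delta_i)\otimes\mathcal O(-m-1)$. It is nef on each remaining tooth, and on the handle it is $\sigma_0^*\mathcal V(|I|-m-1)$. For large $l$ its $H^1$ therefore vanishes on the comb. By semicontinuity, a general point of $M$ gives a realization of $V$ on $\mathbb P^1$ with $H^1(\sigma^*\mathcal V(-m-1))=0$. ∎

### Degeneration to torus bundles

Let $C$ be a reduced projective curve. Write $V\rightsquigarrow V'$ if some $G$-bundle on $C\times\mathbb A^1$ has fibre $V'$ at $0$ and $V$ elsewhere, and extend this relation by transitivity. Conjugation by a regular cocharacter shows that a bundle with a Borel reduction degenerates to the associated $T$-bundle. From (D) and semicontinuity we obtain:

**(G)** *If $V\rightsquigarrow V'$ and $V'$ has a realization with $H^1(\sigma^*\mathcal T)=0$, then so does $V$, with the same $\mathcal L$. Finitely many further vanishings $H^1(\sigma^*\mathcal V\otimes\mathcal G)=0$, with $\mathcal G$ coherent on $C$, can be preserved.*

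**Lemma 2.4.** *Let $\mathcal M$ be a $T$-bundle on $C$, let $\gamma$ be a root, and let $M$ be a line bundle. If $M$ and $M\otimes\gamma(\mathcal M)$ are globally generated, then $\mathcal M\rightsquigarrow\mathcal M\otimes M^{\gamma^\vee}$.*

*Proof.* We may assume that $\gamma$ is simple, with fundamental weight $\chi$. The corresponding Levi subgroup has a representation with weights $\chi$ and $\chi-\gamma$. Choose sections of $M\otimes\gamma(\mathcal M)$ and $M$ without common zeros. They define a subbundle
$$(\chi-\gamma)(\mathcal M)\otimes M^{-1}\subset\chi(\mathcal M)\oplus(\chi-\gamma)(\mathcal M)$$
with quotient $\chi(\mathcal M)\otimes M$. This is a Borel reduction. The other fundamental weights are characters of the Levi subgroup, so their line bundles are unchanged. The associated $T$-bundle is therefore $\mathcal M\otimes M^{\gamma^\vee}$. ∎

### The extension theorem

**Definition 2.5.** A model is *ample* if there is a nonempty open set $Y_0\subset\mathbb A^\circ$ such that:

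1. $\mathcal T$ is positive at every point of $Y_0\times0$;
2. every nonempty open subset of $\mathbb A^\circ\times0$ is met by a realization of a nontrivial $G$-bundle on $\mathbb P^1$ which lies in $\mathbb A^\circ\times0$.

**Proposition 2.6.** *In an ample model, let $\mathcal V=\mathcal T\oplus\mathcal V'$ be positive on a nonempty open subset of $\mathbb A^\circ\times0$. For every $m\ge0$, every $G$-bundle on $\mathbb P^1$ has a realization with $\sigma^*\mathcal V\ge m$.*

*Proof.* Every $G$-bundle on $\mathbb P^1$ is $\mathcal O(\nu)$ for a dominant cocharacter $\nu$. Condition (2) realizes some $\mathcal O(\mu)$ with $\mu\neq0$ dominant. Compose with a map of degree $d$ and apply Lemma 2.3. This realizes $\mathcal O(d\mu)$ with $\sigma^*\mathcal V\ge m$.

Since $G$ is simple, $\mu$ has a positive coefficient at every simple coroot. Hence $\nu\le d\mu$ for large $d$. Two comparable dominant cocharacters are joined by a chain of dominant cocharacters whose successive differences are positive coroots [St, §2]. Lemma 2.4, with $M=\mathcal O(1)$, gives $\mathcal O(\nu)\rightsquigarrow\mathcal O(d\mu)$. Now apply (G). ∎

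**Theorem 2.7.** *Suppose that $G$ has an ample $N$-model, and let $2\le n\le N$. Let $Z\subset\mathbb P^n$ be a closed subscheme whose support is a curve. Then every $G$-bundle $V$ on $Z$ extends to $\mathbb P^n$.*

*Proof.* Put $C=Z_{\rm red}$, with ideal $\mathcal I\subset\mathcal O_Z$. Every $G$-bundle on a projective curve has a Borel reduction ([DS] for smooth curves, [BF, Proposition 2.12] in general). So $V|_C$ degenerates to a $T$-bundle $\bigotimes\mathcal M_i^{\alpha_i^\vee}$, where the $\alpha_i$ are the simple roots.

Apply Lemma 2.4 to each $\alpha_i$ in turn, with $M=\mathcal M_i^{-1}(m_i)$ and $m_i\gg0$. We obtain $V|_C\rightsquigarrow\pi^*\mathcal O(\nu)$ for some $\nu$, where $\pi:C\to\mathbb P^1$ is a linear projection.

Choose $m\ge0$ such that, for all $a\ge m$, the sheaf $\mathcal I_Z(a)$ is globally generated and
$$H^1(\mathbb P^n,\mathcal I_Z(a))=0,\qquad H^1\big(C,(\mathcal I^j/\mathcal I^{j+1})(a)\big)=0\quad(j\ge0).$$
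By Proposition 2.6, realize $\mathcal O(\nu)$ with $\mathcal T\ge m$. Let $\mathcal O(\tau)$ be the $D$-bundle used. Pulling back by $\pi$ and applying (G), we obtain a realization $\sigma$ of $V|_C$, with $D$-bundle $\mathcal O_C(1)^\tau$, such that
$$H^1(C,\sigma^*\mathcal T\otimes\mathcal I^j/\mathcal I^{j+1})=0\quad\text{for all }j.$$
These groups contain the obstructions to lifting $\sigma$ through the successive thickenings of $C$. So $V$ has a realization on $Z$ with $D$-bundle $\mathcal O_Z(1)^\tau$.

By (2.1), the coordinates of the section $y$ are sections of line bundles $\mathcal O_Z(a)$ with $a\ge m$. They extend to $\mathbb P^n$. Since $N+1>n$, general extensions of the first $N+1$ coordinates have no common zero. The pull-back of $Q$ by the extended section extends $V$. ∎

## 3. Very free curves and full holonomy

In this section $G$ is semisimple and simply connected. Consider the following property of a $G$-bundle $E$ on $X$.

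**(H)** *For every finite-dimensional $G$-module $W$, the bundle $E(W)$ is semistable, and each of its saturated subsheaves of degree $0$ is $E(W')$ for a submodule $W'\subset W$.*

**Lemma 3.1.** *A bundle with property* (H) *is strongly stable and has full holonomy.*

*Proof.* Simple modules give stable bundles, and Frobenius pull-backs of $E(W)$ are associated to Frobenius twists of $W$. So every $E(W)$ is strongly lf-graded in the sense of [BP]: each Frobenius pull-back is an iterated extension of stable bundles of degree $0$.

Applying (H) to graphs of morphisms shows that $W\mapsto E(W)$ is fully faithful. Its image is closed under subobjects. Hence $\varpi(X)\to G$ is faithfully flat by [DM, Proposition 2.21].

A reduction of $E$ to a maximal parabolic subgroup, defined outside codimension two, gives a rank one subsheaf of $E(W)$ for the corresponding fundamental simple module $W$. Its degree is negative by (H), which is the stability inequality. The Frobenius twists of $W$ are simple, so the same argument applies to Frobenius pull-backs of $E$. ∎

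**Proposition 3.2.** *Let $P$ be a $G$-bundle on $\mathbb P^n$. Suppose there is a morphism $\mathbb P^1\to P$ along which the tangent bundle of the total space is ample. Let $f:X\to\mathbb P^n$ be finite, with $f^*\mathcal O(1)$ a multiple of $\Theta$. Then $E=f^*P$ has property* (H).

*Proof.* Let $\mathcal F\subset E(W)$ be saturated of rank $i$. It is a subbundle outside $f^{-1}(\Sigma)$ for some closed $\Sigma\subset\mathbb P^n$ of codimension at least two. Over this open set it defines an equivariant morphism $\varphi$ from $E$ to $\operatorname{Gr}(i,W)$.

General deformations of the given curve avoid the inverse image of $\Sigma$, and they join two general points of $P$ [Ko, II.3]. Take such a curve, and let $e>0$ be its degree in $\mathbb P^n$. The scheme $B=X\times_{\mathbb P^n}\mathbb P^1$ maps to $E$ and is finite and flat over $\mathbb P^1$. It is connected by the Fulton–Hansen theorem [FH], since the image of $X\times\mathbb P^1$ in $\mathbb P^n\times\mathbb P^n$ has dimension $n+1$.

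Computing degrees with respect to $f^*\mathcal O(1)$, we have $\deg\mathcal F|_B=e\deg\mathcal F$. The determinant of the tautological subbundle on the Grassmannian is anti-ample. Hence $\deg\mathcal F\le0$, and equality forces $\varphi$ to be constant on $B$.

In the case of equality, $\varphi$ takes the same value at all points lying over two general points of $P$. So $\varphi$ is constant. Its value $W'$ is $G$-stable, and $\mathcal F=E(W')$. ∎

**Theorem 3.3.** *Suppose that each simple factor of $G$ has an ample $N$-model with $N\ge n$. Then every $G$-bundle $V$ on a reduced curve $C\subset X$ extends to a $G$-bundle on $X$ with property* (H).

*Proof.* Define a finite map $f:X\to\mathbb P^n$ by general sections of a very ample multiple of $\Theta$. Since $n\ge2$, the map $C\to C'=f(C)$ is an isomorphism outside a finite set. Every $G$-bundle on a finite $k$-scheme is trivial. Patching along the conductor [Fe] therefore gives a bundle $V'$ on $C'$ whose pull-back is $V$.

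We now prescribe a bundle on some additional thickened conics. Let $\xi_1,\dots,\xi_l$ be a basis of $\mathfrak g$. Choose distinct smooth conics $R_1,\dots,R_l\subset\mathbb P^n$ through a common point, none contained in $C'$. Let $Z'$ be the union of their first infinitesimal neighbourhoods.

Choose $0\ne\eta_i\in H^1(R_i,N^*_{R_i})$. Its image in $H^1(R_i,\Omega_{\mathbb P^n}|_{R_i})$ is nonzero, because $H^0(\Omega_{R_i})=0$. Represent $\eta_i$ on a punctured neighbourhood of a point of $R_i$ lying on no other conic. The transition functions $1+\xi_i\eta_i$ then define a $G$-bundle on $Z'$ which is trivialized on $Z'_{\rm red}$.

Glue this bundle to $V'$ along the finite scheme $C'\cap Z'$. By Theorem 2.7, applied to each simple factor, the result extends to a $G$-bundle $P$ on $\mathbb P^n$.

On $R_i$, the Atiyah sequence
$$0\to\mathfrak g\otimes\mathcal O\to\operatorname{At}(P)|_{R_i}\to T_{\mathbb P^n}|_{R_i}\to0$$
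has class $\pm\xi_i\otimes\eta_i$. Form a tree by attaching the $R_i$, at their common point, to a constant component. A section of $\operatorname{At}(P)^*$ on this tree is determined by an element of $\mathfrak g^*$. That element annihilates every $\xi_i$, so it is zero.

Lemma 2.2, applied to the model $P$, gives a rational curve in $P$ on which the nef bundle $\operatorname{At}(P)$ has no trivial summand. It is therefore ample. By Proposition 3.2, $f^*P$ has property (H), and it restricts to $V$. ∎

## 4. Ample models from stable bundles

In this section $E$ is a $G$-bundle on $\mathbf P$ which is trivial on some rational curve. Degrees and stability on $\mathbf P$ are defined using $\operatorname{Pic}\mathbf P=\mathbb ZL$. We consider extensions
$$0\to\mathcal W\to\mathcal V\to\mathcal A\to0,\tag{4.1}$$
where $\mathcal W$ is associated to $E$ and $\mathcal A$ is a sum of positive powers of $L$. Such a bundle $\mathcal V$ is nef on every admissible curve. We call it *generically positive* if it is positive on a nonempty open set.

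**Lemma 4.1.** *Suppose that $\mathcal V$ is not generically positive. Then, outside a closed substack of codimension at least two, there is a nonzero subbundle $\mathcal S\subset\mathcal W^*$ which has trivial determinant and lifts to $\mathcal V^*$.*

*Proof.* Let $m$ be the minimum of $h^0(\gamma^*\mathcal V^*)$ over rational curves $\gamma$ on which $E$ is trivial. In a suitable degree, the curves attaining this minimum form a nonempty $GL_2$-stable open subset $M$ of a vector space of tuples of binary forms.

Evaluation at $(1,0)$ is a smooth map from $M$ onto an invariant open set $Y_0\subset\mathbb A^\circ$. All curves of $M$ lie in $Y_0$. Every invariant divisor meets these curves, so the complement of $Y_0$ has codimension at least two. By hypothesis $m>0$.

For $\gamma\in M$, evaluation embeds $H^0(\gamma^*\mathcal V^*)$ in the fibre of $\mathcal V^*$ at $\gamma(1,0)$. Two curves through the same point give the same subspace. Otherwise $h^0(\mathcal V^*)<m$ on their union, and Lemma 2.2 would contradict minimality.

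By descent along $M\to Y_0$, these subspaces form an equivariant subbundle $\mathcal S\subset\mathcal V^*|_{Y_0}$. It is trivial on the curves of $M$, so its determinant is trivial. Since $\mathcal A^*$ is negative on these curves, $\mathcal S$ maps isomorphically onto a subbundle of $\mathcal W^*$. ∎

**Corollary 4.2.**

1. *If $\mathcal W$ is stable and* (4.1) *does not split, then $\mathcal V$ is generically positive.*
2. *The sum of two generically positive extensions* (4.1) *is generically positive.*
3. *If $\operatorname{char}k=0$ and $\operatorname{ad}E$ is stable, then $E$ is an ample model.*

*Proof.* (1) Otherwise $\mathcal S=\mathcal W^*$ in Lemma 4.1. The resulting splitting extends across codimension two.

(2) Join a curve for each summand at a common point. The dual of the sum has no sections on the union. Apply Lemma 2.2, inserting a constant component at the node.

(3) Suppose that (2.1) splits. Then $\operatorname{ad}E$ has a connection $\nabla$ on $\mathbb A^\circ$. For $0<i<N$, the space $H^i(\mathbb A^\circ,\operatorname{ad}E)$ is finite-dimensional and carries operators satisfying
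$$[\nabla_{\partial/\partial x_0},x_0]=1.\tag{4.2}$$
Taking traces shows that it vanishes. By Horrocks' splitting criterion, $\operatorname{ad}E$ is a sum of line bundles, contrary to stability. So $\mathcal T$ is generically positive by (1).

Let $\psi:\mathbb P^N\to\mathbf P$ be the map $(z_i)\mapsto(z_i^{w_i})$. If $\psi^*\operatorname{ad}E$ were trivial, then $\operatorname{ad}E$ would be a summand of a sum of copies of $\psi_*\mathcal O$, and hence again a sum of line bundles. Thus $\psi^*\operatorname{ad}E$ is nontrivial. It is then nontrivial on some line through any given point [OSS, Theorem I.3.2.1]. This gives condition (2) of Definition 2.5. ∎

## 5. Bundles of low rank

**Definition 5.1.** A *seed* of rank $r$, dimension $N$ and depth $d$ consists of an $SL_r$-bundle $E$ on some $\mathbf P$ of dimension $N$, an integer $c>0$, and a nonzero class $u\in H^1(E\otimes L^{-c})$. We require that:

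- $E$ is an ample model and is stable as a vector bundle;
- $H^2(\wedge^{[j]}E\otimes L^{-jc})=0$ for $2\le j\le d$, where $[j]$ is the remainder of $j$ modulo $r$.

### The Horrocks–Mumford bundle

**Proposition 5.2.** *In every characteristic there is a seed of rank $2$, dimension $4$ and depth $3$.*

*Proof.* We recall the construction of [HM] in order to check it in all characteristics. Let $k^5$ have basis $e_i$, with $i\in\mathbb Z/5$, and put
$$f^+(v)=\sum v_i\,e_{i+2}\wedge e_{i+3},\qquad f^-(v)=\sum v_i\,e_{i+1}\wedge e_{i+4}.$$

For $x\ne0$, the map $(f^+,f^-):k^5\to\wedge^2(k^5/x)^{\oplus2}$ is injective. Indeed, for $v$ in its kernel the Plücker relations give $v_iv_{i+2}=v_iv_{i+1}=0$ for all $i$. So a nonzero $v$ in the kernel is proportional to some $e_i$. This would force $x\in\langle e_{i+2},e_{i+3}\rangle\cap\langle e_{i+1},e_{i+4}\rangle=0$.

We have $f^+(e_i)\wedge f^-(e_j)=0$ for $i\neq j$. Hence the image is isotropic for the nondegenerate alternating form $((p,q),(p',q'))\mapsto p\wedge q'-q\wedge p'$. This gives a monad on $\mathbb P^4$,
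$$\mathcal O(-1)^5\to\Omega^2(2)^2\to\mathcal O^5,$$
whose cohomology $F$ has rank two and determinant $\mathcal O(-1)$. The monad gives
$$H^0(F)=0,\qquad H^1(F)=k^5,\qquad H^2(F(j))\ne0\iff j=-2.\tag{5.1}$$
In particular $F$ is stable.

Take all weights $w_i=2$, so that $\mathcal O(1)$ pulls back to $L^2$, and put $E=F\otimes L$. A nonzero element of $H^1(F)$ gives $u\in H^1(E\otimes L^{-1})$. The groups in the depth condition are $H^2(\mathcal O(-1))$ and $H^2(F(-1))$, which vanish. It remains to prove that $E$ is an ample model.

*Lines.* For a line $\ell=\mathbb P(\Lambda)$, the monad identifies $H^0(F(-1)|_\ell)$ with the kernel of
$$(f^+,f^-):k^5\to\wedge^2(k^5/\Lambda)^{\oplus2}.$$
Choose $\Lambda$ containing $e_0$ such that any three of $e_1,\dots,e_4$ are independent modulo $\Lambda$. Then $f^+(v)=0$ gives $v_0=v_1=v_4=0$, and $f^-(v)=0$ then gives $v_2=v_3=0$. So a general line has type $\mathcal O\oplus\mathcal O(-1)$. On its double cover, $E=\mathcal O(1)\oplus\mathcal O(-1)$. This gives condition (2) of Definition 2.5.

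*Conics.* Each line of this type through $x$ determines a direction in $F_x$, namely the fibre of the summand $\mathcal O$. Suppose this direction were always independent of the line. Descent, as in Lemma 4.1, would give a subsheaf $\mathcal O\subset F$, contradicting (5.1).

So some two intersecting lines give different directions, and $F$ has no sections on their union. On a nearby smooth conic $F$ is $\mathcal O_{\mathbb P^1}(-1)^2$. Thus $E$ is trivial on a rational curve.

*The Atiyah bundle.* Suppose that $\mathcal T$ is not generically positive. Take $\mathcal S\subset(\operatorname{ad}E)^*$ from Lemma 4.1, and let $\mathcal S^\perp\subset\operatorname{ad}E$ be its annihilator.

Since $F$ is simple and $H^1(\mathcal O)=0$, the bundle $(\operatorname{ad}E)^*=\mathcal End(F)/\mathcal O$ has no sections. So $\mathcal S$ does not have rank one. If it has rank two, then $\mathcal S^\perp$ is generated by an endomorphism of $F$, which is a scalar. In every case $\mathcal S^\perp$ consists of scalars.

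It follows that the Atiyah class of $F$ on $\mathbb A^\circ$ vanishes modulo scalars. As $H^1(\mathbb A^\circ,\mathcal O)=0$, the class itself vanishes, and $F$ has a connection on $\mathbb A^\circ$. But by (5.1), $H^2(\mathbb A^\circ,F)$ is nonzero and killed by $x_0$. This contradicts (4.2). ∎

### Horrocks' bundle

For the rest of this section $\operatorname{char}k=0$.

Give $k^6$ a symplectic basis $e_1,e_2,e_3,f_1,f_2,f_3$, with dual basis $e^i,f^i$. Let $\mathcal N=x^\perp/x$ be the null-correlation bundle on $\mathbb P^5$. The primitive $2$-forms on $\mathcal N$ make up an orthogonal bundle $\mathcal B$ of rank five.

Contracting $e^1\wedge e^2\wedge e^3\pm f^1\wedge f^2\wedge f^3$ with $x$ gives maps $a_\pm:\mathcal O(-1)\to\mathcal B$. They are nowhere zero and mutually orthogonal. Horrocks' bundle [Ho] is the cohomology $J=a_-^\perp/a_+$ of the monad
$$\mathcal O(-1)\to\mathcal B\to\mathcal O(1).\tag{5.2}$$
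It has rank three, $c_1=0$ and $c_2=3$. It is equivariant for the action of $SL_3$ on $k^6=k^3\oplus(k^3)^*$. Its dual is obtained by exchanging $a_+$ and $a_-$.

**Lemma 5.3.**

1. *$J$ is stable, has holonomy $SL_3$, and is trivial on a general line.*
2. *$H^1(J(-1))$ is spanned by one class $u_0$, and $xu_0\neq0$ for every nonzero linear form $x$.*
3. *$H^2(J(t))=H^2(J^*(t))=0$ for $t\ne-2$.*
4. *$H^2(\mathcal End\,J)$ is an equivariant quotient of $H^0(\mathcal O(2))$.*

*Proof.* Apply Bott's theorem for $Sp_6$. The bundle associated to the $Sp_4$-weight $(a,b)$, twisted by $\mathcal O(t)$, has shifted weight $(t+3,a+2,b+1)$.

The bundle $\mathcal B$ has weight $(1,1)$. Hence $H^0(\mathcal B(t))=0$ for $t\le0$, and $H^1(\mathcal B(t))=0$ for all $t$. Its $H^2$ occurs only for $t=-2$, and its $H^3$ only for $t=-4$. The summands of $\mathcal B\otimes\mathcal B$ have weights $(0,0)$, $(2,0)$ and $(2,2)$, so $H^2(\mathcal B\otimes\mathcal B)=0$.

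The monad now gives (2) and (3). It also gives $H^0(J)=H^0(J^*)=0$, so $J$ is stable.

For (4), tensor (5.2) with its dual. The possible contributions to $H^2(\mathcal End\,J)$ are
$$H^4(\mathcal O(-2)),\quad H^3(\mathcal B(-1))^2,\quad H^2(\mathcal B\otimes\mathcal B\oplus\mathcal O^2),\quad H^1(\mathcal B(1))^2,\quad H^0(\mathcal O(2)).$$
Only the last is nonzero.

On the line $se_1+tf_1$, the bundle $\mathcal B$ is trivial and $a_\pm=s\,e^2\wedge e^3\pm t\,f^2\wedge f^3$. These sections lie in a constant hyperbolic plane, and $J$ is its orthogonal complement. So $J$ is trivial on this line.

Finally, the holonomy group is irreducible by stability, and connected because $\mathbb P^5$ is simply connected [BK1]. It is therefore $SL_3$ or $SO_3$. In the second case, since $\operatorname{Br}\mathbb P^5=0$, the bundle $J$ would be the adjoint bundle of a rank two bundle with $4c_2-c_1^2=3$. After a twist we would have $(c_1,c_2)=(-1,1)$. This violates the condition on $\mathbb P^3$ that $c_1c_2$ be even. ∎

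**Proposition 5.4.** *In characteristic zero there is a seed of rank $3$, dimension $5$ and depth $4$. For each $n\ge3$ there is a seed of rank $n$, dimension $n$ and depth $2$.*

*Proof.* In both cases we extract a root of one coordinate. This moves the obstruction groups to twists where they vanish.

Finite separable self-maps of projective space preserve stability [BP, §6]. Composing with the map $\psi$ of Corollary 4.2 shows that the maps $\rho:\mathbf P\to\mathbb P^N$ used below preserve stability as well.

For the first seed, take weights $(1,4,4,4,4,4)$ and $\rho(y,x_1,\dots,x_5)=(y^4,x_1,\dots,x_5)$. For any bundle $\mathcal G$ on $\mathbb P^5$,
$$H^i(\mathbf P,\rho^*\mathcal G\otimes L^{4a+b})=y^bH^i(\mathbb P^5,\mathcal G(a))\qquad(0\le b\le3).$$
Put $E=\rho^*J$. A fourfold cover of a general line lifts to $\mathbf P$, and $E$ is trivial on it. Both $E$ and $\operatorname{ad}E$ are stable by Lemma 5.3, so $E$ is an ample model by Corollary 4.2.

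Take $u=y^3u_0$ and $c=1$. For $2\le j\le4$, the group in the depth condition is $H^2((\wedge^{[j]}J)(-1))$, which is zero.

For the second seed, take weights $(n,2n,\dots,2n)$ and $\rho(y,x_1,\dots,x_n)=(y^2,x_1,\dots,x_n)$. Put $E=\rho^*\Omega^1\otimes L^{2n+2}$. This is trivial on the curve $y=s^n$, $x_i=s^{2n-2i}t^{2i}$, which doubly covers a rational normal curve. Irreducible homogeneous bundles are stable [Um], so Corollary 4.2 applies again.

Multiplying a generator of $H^1(\Omega^1)$ by $y$ gives $u$, with $c=n+2$. The group in the depth condition is $H^2(\mathbb P^n,\Omega^2(1))=0$. ∎

### The groups $Sp_{2l}$ and $G_2$

**Proposition 5.5.** *In characteristic zero, $Sp_{2l}$ has an ample $(2l+1)$-model and $G_2$ has an ample $5$-model.*

*Proof.* The null-correlation bundle on $\mathbb P^{2l+1}$ is trivial on non-isotropic lines. Its adjoint bundle is irreducible and homogeneous under $Sp_{2l+2}$, hence stable [Um]. Corollary 4.2 gives the first assertion.

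Now let $G=G_2$. Under the long root subgroup $SL_3$ we have $\mathfrak g=\mathfrak{sl}_3\oplus k^3\oplus(k^3)^*$. Let $E_0$ be the $G$-bundle induced by $J$, so that
$$\operatorname{ad}E_0=\operatorname{ad}J\oplus J\oplus J^*.$$
We deform $E_0$ in the direction $\xi=xu_0\in H^1(J)$, where $x=e^1$.

Let $T'$ be the diagonal torus of the symmetry group $SL_3$ of $(\mathbb P^5,J)$, and let $\mu_3$ be the centre of the structure group of $J$. The diagonalizable group $T'\times\mu_3$ acts on $(\mathbb P^5,E_0)$. The class $\xi$ is an eigenvector with character $(\varepsilon,\zeta)$, where $\varepsilon$ is the weight of $x$ and $\zeta$ is faithful.

Let this group act on a parameter $t$ by the inverse character. The obstruction to continuing an equivariant deformation to order $t^j$ lies in the $(j\varepsilon,\zeta^j)$-eigenspace of $H^2(\operatorname{ad}E_0)$.

By Lemma 5.3(3), $H^2(\operatorname{ad}E_0)=H^2(\operatorname{ad}J)$, on which $\mu_3$ acts trivially. So the eigenspace vanishes unless $3\mid j$. By Lemma 5.3(4) it also vanishes for $j\ge3$, since $j\varepsilon$ is then not the weight of a quadratic form. Thus $\xi$ extends to a formal deformation. By Grothendieck's existence theorem we obtain a $G$-bundle $\mathcal E$ on $\mathbb P^5_{k[[t]]}$.

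We claim that, for every $G$-module $W$, the generic fibre of $\mathcal E(W)$ has only the sections coming from $W^G$. The free module $H^0(\mathcal E(W))$ reduces injectively modulo $t$ into $H^0(E_0(W))=W^{SL_3}$. Let $w$ be in the image. It extends to first order, so $\xi\cdot w=0$ in $H^1(E_0(W))$.

The $SL_3$-map $k^3\to W$, $a\mapsto a\cdot w$, is either zero or split injective. Since $\xi\ne0$, it is zero. The subspaces $\mathfrak{sl}_3$ and $k^3$ generate $\mathfrak g$, so $w\in W^G$. This proves the claim.

Spread out the generic fibre and specialize. We obtain a $G$-bundle $E$ over $k$ which is trivial on a line and satisfies $H^0(E(\wedge^i\mathfrak g))=(\wedge^i\mathfrak g)^G$ for all $i$. Triviality on a line makes $\operatorname{ad}E$ semistable. The determinant of a saturated subsheaf of degree zero gives an invariant decomposable vector, hence an ideal of $\mathfrak g$. So $\operatorname{ad}E$ is stable, and Corollary 4.2 applies. ∎

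## 6. Enlarging the structure group

A *leg* of the Dynkin diagram is a path $\alpha_1,\dots,\alpha_{r-1}$ of long simple roots, not the whole diagram, which is joined to the rest of the diagram only at $\alpha_{r-1}$. Its *neighbours* are the other simple roots adjacent to it.

The *degree* of a root is the sum of its coefficients at the neighbours. We write $\deg\beta=\langle\beta,\omega\rangle$, where $\omega$ is a coweight. The *depth* of the leg is the degree of the highest root.

**Theorem 6.1.** *Suppose that $G$ has a leg with $r-1$ nodes and depth at most $d$. If there is a seed $(E,u)$ of rank $r$, dimension $N$ and depth $d$, then $G$ has an ample $N$-model.*

The proof occupies the rest of this section.

### Construction of the model

Let $H\simeq SL_r$ be the subgroup defined by the leg, and let $S\subset T$ be the largest torus centralizing $H$. Let $U_j$ be the group generated by the root groups of degree at least $j$, and put $U=U_1$. The quotient $\mathfrak g_j=U_j/U_{j+1}$ is an $H\times S$-module and is central in $U/U_{j+1}$.

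The roots of $H$ are long, so every other root pairs with their coroots in $\{0,\pm1\}$. Thus each $S$-weight space of $\mathfrak g_j$ is a trivial or minuscule $H$-module. Its central character depends only on $j$. Identifying $H$ with $SL_r$ suitably, we have
$$\mathfrak g_j=\wedge^{[j]}k^r\otimes A_j,$$
where $A_j$ is an $S$-module on which $\omega$ has weight $j$.

Put $D=\mathbb G_m\times S$. Let $A$ be $A_1$ with $\mathbb G_m$ acting by weight $c$, and put $Y=\mathbb A^\circ\times A$. On $[Y/D]$ we twist $U$ and the $\mathfrak g_j$ by $E$ and the tautological $S$-bundle. If $s$ is the tautological section of the twist of $A$, then
$$u\otimes s\in H^1([Y/D],\mathfrak g_1)$$
defines a torsor under $U/U_2$.

The successive obstructions to lifting it to $U$ lie in
$$H^2([Y/D],\mathfrak g_j)=\big(H^2(\mathbb A^\circ,\wedge^{[j]}E)\otimes A_j\otimes\operatorname{Sym}A^*\big)^D\qquad(2\le j\le d).$$
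Invariance under $S$ selects polynomials of degree $j$ on $A$. Invariance under $\mathbb G_m$ then selects $H^2(\mathbf P,\wedge^{[j]}E\otimes L^{-jc})$, which is zero. So a lift exists. Extending the structure group along $(H\times S)\ltimes U\to G$ gives a model $Q$.

Over $s=0$ the sheaves $\mathfrak g_j$ have no equivariant cohomology, because $S$ acts on them with nonzero weights. The $U$-torsor therefore has a unique section there. If $Q_0\to\mathbb A^\circ$ is the $H$-bundle $E$, this means that
$$Q|_{s=0}=Q_0\times^HG,$$
with $S$ acting by left multiplication on $G$.

The realizations for $E$, taken with $s=0$ and trivial $S$-bundle, give condition (2) of Definition 2.5. It remains to prove condition (1).

### Transport along rational curves

Let
$$0\to E\to E_u\to L^c\to0\tag{6.1}$$
be the extension defined by $u$, and let $\mathcal T_E$ be the Atiyah bundle of the model $E$. By Corollary 4.2, $\mathcal T_E\oplus E_u$ is positive on a nonempty invariant open set $Y_0\subset\mathbb A^\circ$.

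Call two points of $Q$ *linked* if their images in $[Q/D]$ coincide or are joined by a chain of admissible curves. Fix $q_0\in Q_0$ over $Y_0$, and put
$$\Gamma=\{g\in G(k): q_0g\text{ is linked to }q_0\}.$$
This is a subgroup, because linking is a $G$-invariant equivalence relation.

Every point of $Q_0$ over $Y_0$ lies on an admissible curve with $\mathcal T_E$ ample. By (D), the deformations of that curve through the given point pass through a general point of $Q_0$. Hence all points of $Q_0$ over $Y_0$ are linked, and $H\subset\Gamma$. The action of $S\subset D$ gives $S\subset\Gamma$. In particular $T\subset\Gamma$.

**Lemma 6.2.** *For every root $\beta$ of degree one, the Zariski closure $\overline\Gamma$ contains the subgroup $G_\beta\simeq SL_2$.*

*Proof.* We construct admissible curves whose transports degenerate to prescribed elements of $G_\beta$.

Let $B_\beta\subset G_\beta$ be the Borel subgroup containing $U_\beta$, and choose a map $\kappa:\mathbb P^1\to G_\beta/B_\beta$ of degree $r$. It defines a reduction $\mathcal R$ of the trivial $G$-bundle to $TU_\beta$. The associated $T$-bundle has type $\pm r\beta^\vee$. We can write this as $a+\lambda$, with $a$ a cocharacter of $T\cap H$ and $\lambda$ a cocharacter of $S$.

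By Proposition 2.6 there is a rational curve $x:\mathbb P^1\to\mathbf P$ with
$$x^*E\simeq\mathcal O(a),\qquad x^*(\mathcal T_E\oplus E_u)\ge m,$$
where $m$ is as large as we wish. By (D) we may assume that it meets $Y_0$. Take $\mathcal O(\lambda)$ as the $S$-bundle. For large $m$, all weights of $A$ then have positive degree.

Choose $p,p'\in\mathbb P^1$ lying over $Y_0$, with $\kappa(p)\ne\kappa(p')$. Choose lifts $b,b'\in G_\beta$ of $\kappa(p),\kappa(p')$. As the lifts vary, $b^{-1}b'$ runs through the dense set $G_\beta\setminus B_\beta$.

The lifts mark points of $\mathcal R$ over $p$ and $p'$. Given its marked $T$-bundle, the marked bundle $\mathcal R$ is described by a class
$$\eta\in H^1\big(\mathbb P^1,\mathfrak g_\beta(-p-p')\big)\subset H^1\big(\mathbb P^1,\mathfrak g_1(-p-p')\big),$$
where $\mathfrak g_\beta$ denotes the twisted root space.

Tensor (6.1) with $A_1(\mathcal O(\lambda))(-p-p')$. For large $m$ the middle term has no $H^1$, so the connecting map is onto. Hence there is a section $s$ of the twist of $A$, vanishing at $p$ and $p'$, with $u\otimes s=\eta$.

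Pull back the model by $(x,s)$. The resulting $U$-torsor is marked at $p$ and $p'$ by its canonical section over $s=0$. Modulo $U_2$ it is induced from the marked $U_\beta$-torsor of class $\eta$. So the $G$-bundle has a reduction $\mathcal R'$ to $B'=TU_\beta U_2$, with marked points $q,q'$, such that
$$(\mathcal R',q,q')/U_2\simeq(\mathcal R,b,b').$$
Up to the action of $D$, the points $q$ and $q'$ lie in $Q_0$ over $Y_0$.

Let $\nu$ be a positive multiple of $2\omega-\beta^\vee$ which is a cocharacter. Then $\langle\beta,\nu\rangle=0$. For a root $\gamma$ of degree at least two we have $\langle\gamma,\nu\rangle>0$, since $\langle\gamma,\beta^\vee\rangle\le3$. Conjugation by $\nu(t)$ therefore extends to a family of endomorphisms of $B'$ over $\mathbb A^1$. Its value at $0$ is the projection onto $TU_\beta$.

Extend $\mathcal R'$ to $G$ along this family. At $t=0$ we obtain the trivial bundle. Triviality is open, and the fibres at $t\ne0$ are mutually isomorphic, so all fibres are trivial. In particular $(x,s)$ defines an admissible curve.

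Define $g(t)\in G$ by the equation $q'=qg(t)$, read in a trivialization of the fibre at $t$. This is a morphism $\mathbb A^1\to G$, and
$$g(t)=\nu(t)g(1)\nu(t)^{-1}\quad(t\ne0),\qquad g(0)=b^{-1}b'.$$
Our admissible curve links $q$ to $q'g(1)^{-1}$. Since $q$ and $q'$ are linked to $q_0$, we get $g(1)\in\Gamma$. As $T\subset\Gamma$, it follows that $g(t)\in\Gamma$ for all $t\ne0$. Hence $b^{-1}b'\in\overline\Gamma$. ∎

**Lemma 6.3.** *We have $\overline\Gamma=G$.*

*Proof.* We already have $G_\alpha\subset\overline\Gamma$ for the simple roots in the leg and for its neighbours. Let $\alpha$ be any other simple root. Take the path from the leg to $\alpha$, and let $\beta$ be the sum of the simple roots strictly between the leg and $\alpha$. Both $\beta$ and $\beta+\alpha$ are roots of degree one.

Root lengths do not increase along this path, since it starts at a long root. Hence $\langle\alpha,\beta^\vee\rangle=-1$, and the reflection in $\beta$ carries $\beta+\alpha$ to $\alpha$. Lemma 6.2 now gives $G_\alpha\subset\overline\Gamma$. ∎

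*Proof of Theorem 6.1.* By Lemma 6.3, the span of the $\Gamma$-conjugates of $\mathfrak h=\operatorname{Lie}H$ is $G$-stable. We claim that it is $\mathfrak g$, in every characteristic.

It contains the long root spaces and the coroots of the long roots. These coroots generate the coroot lattice, so they span $\operatorname{Lie}T$, as $G$ is simply connected. If there are short roots, choose $\delta$ long and $\gamma$ short with $\delta+\gamma$ a root. Then $\delta+\gamma$ is short and $\delta-\gamma$ is not a root. So $[e_\gamma,e_\delta]=\pm e_{\delta+\gamma}$ in a Chevalley basis. This gives one short root space, and the Weyl group gives the others. The claim follows.

Choose $g_1,\dots,g_l\in\Gamma$ with $\sum\operatorname{Ad}(g_i^{-1})\mathfrak h=\mathfrak g$. Let $\sigma_0$ be an admissible curve in $Q_0$ through $q_0$ on which $\mathcal T_E$ is ample. By the definition of $\Gamma$, the translates $\sigma_0g_i$ are components of a tree of admissible and constant curves passing through $q_0$.

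By (2.1), a section of $\mathcal T^*$ on this tree is determined by one element of $\mathfrak g^*$. On $\sigma_0g_i$ the section vanishes on the ample subbundle $\mathcal T_E$, so this element annihilates $\operatorname{Ad}(g_i^{-1})\mathfrak h$. Hence the section is zero.

Lemma 2.2 gives an admissible curve through $q_0$ on which $\mathcal T$ is ample. Since $q_0$ was arbitrary over $Y_0$, the model is ample. ∎

## 7. Existence of stable principal bundles

*Proof of Theorems 1 and 2.* By Theorem 3.3 and Lemma 3.1, it suffices to find an ample $N$-model with $N\ge n$ for each simple group concerned. We number simple roots as in Bourbaki.

(a) For $SL_2$, use Proposition 5.2. Every other simple group has a leg with one node and depth at most three:

| Type | $A_l$ | $B_l,\ D_l$ | $C_l$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|---|---|---|
| Leg | $\alpha_1$ | $\alpha_1$ | $\alpha_l$ | $\alpha_1$ | $\alpha_7$ | $\alpha_8$ | $\alpha_1$ | $\alpha_2$ |
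| Depth | 1 | 2 | 2 | 2 | 2 | 3 | 3 | 3 |

Apply Theorem 6.1 to the seed of Proposition 5.2.

(b) Proposition 5.4 treats $SL_3$. Proposition 5.5 treats $G_2$ and $Sp_{2l}$ for $l\ge2$. The remaining groups have legs with two nodes and depth at most four:

| Type | $A_l\ (l\ge3)$ | $B_l\ (l\ge3),\ D_l\ (l\ge4)$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ |
|---|---|---|---|---|---|---|
| Leg | $\alpha_1,\alpha_2$ | $\alpha_1,\alpha_2$ | $\alpha_1,\alpha_3$ | $\alpha_7,\alpha_6$ | $\alpha_8,\alpha_7$ | $\alpha_1,\alpha_2$ |
| Depth | 1 | 2 | 3 | 3 | 4 | 4 |

Apply Theorem 6.1 to the first seed of Proposition 5.4.

(c) By (a) we may assume $n\ge3$. Type $C_l$ follows from Proposition 5.5. In types $A_l$, $B_l$ and $D_l$ with $l>n$, the roots $\alpha_1,\dots,\alpha_{n-1}$ form a leg of depth at most two. Apply Theorem 6.1 to the second seed of Proposition 5.4. ∎

*Proof of Corollary 3.* Apply Theorem 2 to the flat bundle. The algebraic holonomy of a stable $G$-bundle is the Zariski closure of the holonomy of its Einstein–Hermitian connection [Bi]. A Zariski dense subgroup of $G$ contained in $K$ is dense in $K$. ∎

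## 8. Miscellaneous remarks

*Remark 8.1.* Theorem 2 allows products, and full holonomy passes to quotient groups. So every connected semisimple group is a quotient of $\varpi(X)$ when $2\le n\le4$. For $n=5$ in characteristic zero, this holds for every connected semisimple group with no factor of type $A_1$.

*Remark 8.2.* The proof uses no countable intersections of open sets, so case (a) includes $k=\overline{\mathbb F}_p$. For surfaces it removes both hypotheses on the field in [BP, Theorem 3].

*Remark 8.3.* We do not treat fivefolds in positive characteristic. For $n\ge6$, Theorem 1 leaves finitely many groups undecided in characteristic zero. Some exceptions are expected, since Hartshorne's conjecture predicts that the statement fails for $SL_2$ on $\mathbb P^n$ when $n\ge7$.
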